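\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\f}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}

\begin{document}

\title[Countable expansions]{Countable expansions below the Komornik--Loreti constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\in(1,2)$. A sequence $(d_i)$ of zeros and ones is a \emph{$q$-expansion} of $x$ when $x=\sum_{i\ge1}d_iq^{-i}$, and $\B_m$ stands for the set of bases in which some number has exactly $m$ expansions. Zou and Kong settled whether one particular base belongs to $\B_{\aleph_0}$. We solve this problem for all bases below the Komornik--Loreti constant $q_{KL}\approx1.78723$. In this range every element of $\B_{\aleph_0}$ is a non-reciprocal Perron number, membership in $\B_{\aleph_0}$ is read off from an explicit finite graph, and membership in each $\B_k$ is decidable. We also answer two questions of Baker and Sidorov: the smallest accumulation point of $\B_k$ is $q_f\approx1.75488$ for every $k\ge3$, and there is no second smallest base in which all cardinalities occur. Such bases are dense above the Tribonacci number. Finally, we determine the closure of $\B_{\aleph_0}$ up to isolated points of $\B_2$.
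\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $q\in(1,2)$ and $I_q:=[0,1/(q-1)]$. A sequence $d=(d_i)\in\{0,1\}^\f$ is a \emph{$q$-expansion} of $x\in I_q$ if
$$
x=(d)_q:=\sum_{i=1}^\f\frac{d_i}{q^i}.
$$
The subject goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. Below the golden ratio $q_G$ every interior point of $I_q$ has a continuum of expansions \cite{EJK}, and in any base this holds for almost every point \cite{Sidorov03}. Glendinning and Sidorov \cite{GS} found that the behaviour of unique expansions changes at the \emph{Komornik--Loreti constant} $q_{KL}\approx1.78723$ of \cite{KL98}. They are all eventually periodic if $q<q_{KL}$, and there are uncountably many of them otherwise.

Every cardinality between one and the continuum also occurs in suitable bases, as shown by Erd\H{o}s, Horv\'ath and Jo\'o \cite{EHJ,EJ}. For $m=2,3,\ldots,\aleph_0$ let $\B_m$ be the set of $q\in(1,2)$ in which some $x\in I_q$ has exactly $m$ expansions, and put
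$$
\B_\f:=\B_{\aleph_0}\cap\bigcap_{k=2}^\f\B_k .
$$
Thus $\B_\f$ consists of the bases in which all cardinalities occur. Closures and accumulation points of sets of bases are taken in $(1,2)$. We collect the main known facts from \cite{Baker,BS,EHJ,KK,Sidorov09,ZK}.

\begin{theorem}\label{t11}\mbox{}
\begin{enumerate}
\item The set $\B_2$ is closed. Its minimum is $q_2\approx1.71064$, and its smallest accumulation point is the real root $q_f\approx1.75488$ of $x^3=2x^2-x+1$. It contains $[q_T,2)$, where $q_T\approx1.83929$ is the Tribonacci number.
\item For every $k\ge3$ we have $\min\B_k=\min\B_\f=q_f$.
\item The two smallest elements of $\B_{\aleph_0}$ are $q_G$ and $1.64541\ldots$. The base $q_2$ lies in the closure of $\B_{\aleph_0}$, but $q_2\notin\B_{\aleph_0}$.
\end{enumerate}
\end{theorem}

How can one tell whether a given base belongs to $\B_{\aleph_0}$? Baker \cite{Baker} proposed a method for $q<q_f$, $q\ne q_2$, where a number with finitely many expansions has only one. Zou and Kong \cite{ZK} treated $q_2$ by listing all numbers with two expansions. Both arguments start from a complete list of the numbers with finitely many expansions. From $q_f$ on, arbitrarily large finite cardinalities can occur in a single base, and no such list is known in general.

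In this paper we answer the question for all $q<q_{KL}$, without any such list. Let $\si$ be the left shift. The \emph{orbit} of $x$ is the set of numbers $(\si^nd)_q$, where $n\ge0$ and $d$ runs over all expansions of $x$. A \emph{Perron number} is a real algebraic integer $q>1$ whose other conjugates have modulus less than $q$. If $\theta$ is a conjugate of $q$ and $y\in\Q(q)$, then $y^{(\theta)}$ denotes the image of $y$ under $q\mapsto\theta$.

For an algebraic integer $q<q_{KL}$ with no conjugate of modulus one we introduce the finite set
\begin{equation}\label{e11}
\begin{split}
F_q:=\Big\{y\in I_q:\ &(q^\ell-1)y\in\Z[q],\\
&|y^{(\theta)}|\le1+\frac1{\big||\theta|-1\big|}\ \text{ for all conjugates }\theta\text{ of }q\Big\}.
\end{split}
\end{equation}
Here $\ell=\ell(q)$ is the power of two defined in \eqref{e22}.

\begin{theorem}\label{t12}
Let $q\in(1,q_{KL})$.
\begin{enumerate}
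\item A number has at most countably many expansions if and only if all of its expansions are eventually periodic. In this case its orbit is finite.
\item If $q\in\B_m$ for some $2\le m\le\aleph_0$, then $q$ is a Perron number. If $q\in\B_{\aleph_0}$, then $1/q$ is not a conjugate of $q$, and $q$ has no conjugate of modulus one.
\item Suppose that $q$ is an algebraic integer with no conjugate of modulus one. Then $q\in\B_{\aleph_0}$ if and only if some number whose orbit is contained in $F_q$ has exactly $\aleph_0$ expansions.
\end{enumerate}
\end{theorem}

The range is sharp. In base $q_{KL}$ the number $1$ has a unique expansion which is not eventually periodic, and $q_{KL}$ is a transcendental element of $\B_2$ (see \cite{AC,KL98,Sidorov09}). By (2), no Salem number below $q_{KL}$ belongs to $\B_{\aleph_0}$.

The condition in (3) concerns the paths in a finite graph. A separate argument handles the finite cardinalities, and we obtain the following.

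\begin{theorem}\label{t13}
There is an algorithm which, given an algebraic number $q\in(1,q_{KL})$ and $m\in\{2,3,\ldots\}\cup\{\aleph_0\}$, decides whether $q\in\B_m$.
\end{theorem}

Komornik and Kong \cite{KK} proved that $\B_2\cap(1,q_{KL})$ consists of algebraic integers, and Bandt \cite{Bandt} related finite branching orbits to Perron numbers. Bounding conjugates to obtain a finite automaton is a classical method for Pisot bases (see \cite{Frougny}). For other bases the relation $(a)_q=(b)_q$ is not recognized by a finite automaton \cite{FP}. The point here is that below $q_{KL}$ countability itself bounds the conjugates outside the unit circle. A reversal symmetry of the Thue--Morse sequence then excludes conjugates on the circle.

Baker and Sidorov \cite{BS} asked for the smallest accumulation point of $\B_k$, and for the second smallest element of $\B_\f$. The first question was answered for $k=2$ in \cite{KK}. More generally, that paper shows that $\B_2$ accumulates at every point of $\V\setminus\{q_G\}$, where $\V$ is a closed set of bases whose two smallest elements are $q_G$ and $q_f$ (see Section \ref{sec:acc}). We extend this from $\B_2$ to $\B_\f$.

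\begin{theorem}\label{t14}
The Perron numbers in $\B_\f$ accumulate at every point of $(\V\setminus\{q_G\})\cup[q_T,2)$. For example, for each $n\ge0$ the root in $(q_f,2)$ of
$$
x^{2n+3}(x^4-x^3-x^2-1)=x-1
$$
belongs to $\B_\f$, and these roots converge to $q_f$.
\end{theorem}

Together with Theorem \ref{t11} (2) this answers both questions.

\begin{corollary}\label{c15}
For every $k\ge3$ the smallest accumulation point of $\B_k$ is $q_f$. The set $\B_\f$ has no second smallest element.
\end{corollary}

Earlier, Zou, Lu and Komornik \cite{ZLK} found infinitely many bases in which every finite cardinality occurs, and Baker and Bender \cite{BB} found explicit intervals in $\B_k$ for each fixed $k$.

Our last result measures how far $\B_{\aleph_0}$ is from being closed. Let $\B_2^{(1)}$ be the set of accumulation points of $\B_2$.

\begin{theorem}\label{t16}
$\B_{\aleph_0}\cup\B_2^{(1)}\subseteq\overline{\B_{\aleph_0}}\subseteq\B_{\aleph_0}\cup\B_2$.
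\end{theorem}

Two problems remain open. Our method does not decide membership for general algebraic bases above $q_{KL}$, and we do not determine which isolated points of $\B_2$ lie in $\overline{\B_{\aleph_0}}$.

Section \ref{sec:branch} contains the facts on branching and on unique expansions that we need. We prove Theorem \ref{t12} in Section \ref{sec:count} and Theorem \ref{t13} in Section \ref{sec:alg}. Theorems \ref{t14} and \ref{t16} are proved in Section \ref{sec:acc}.

\section{Branching points}\label{sec:branch}

We write $\Sigma(x)$ for the set of $q$-expansions of $x$. It is compact in the product topology of $\{0,1\}^\f$. A sequence $c$ is a \emph{unique expansion} if $\Sigma((c)_q)=\{c\}$, and $\U_q'$ is the set of these sequences. It is invariant under $\si$.

Sequences, and words of equal length, are ordered lexicographically. The \emph{reflection} $\overline c$ is obtained from $c$ by exchanging $0$ and $1$. For a word $w$ we denote its length by $|w|$ and put $(w)_q:=(w0^\f)_q$. If $w$ ends with $0$, then $w^+$ is $w$ with its last digit changed to $1$.

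A number has expansions with both first digits exactly when it lies in the \emph{switch region}
$$
S_q:=\left[\frac1q,\frac1{q(q-1)}\right].
$$
To the left of $S_q$ the first digit must be $0$, and to the right it must be $1$.

Let $\al(q)=\al_1\al_2\cdots$ be the \emph{quasi-greedy} expansion of $1$, that is, the only expansion of $1$ all of whose tails have value in $(0,1]$. Looking at the first digit where $c$ and $\al(q)$ differ, we see that
\begin{equation}\label{e21}
(c)_q<1\quad\Longrightarrow\quad c<\al(q).
\end{equation}
The following lemma is standard (see \cite{BK,EJK,Parry}).

\begin{lemma}\label{l21}
The map $q\mapsto\al(q)$ is strictly increasing. A sequence $c$ is the largest expansion of $(c)_q$ if and only if $\si^nc<\al(q)$ whenever $c_n=0$. It belongs to $\U_q'$ if and only if both $c$ and $\overline c$ have this property.
\end{lemma}

Let $\tau_0\tau_1\tau_2\cdots=01101001\cdots$ be the Thue--Morse sequence, so that $\tau_i$ is the parity of the binary digit sum of $i$. Then $\al(q_{KL})=\tau_1\tau_2\cdots$. We use the following result of Glendinning and Sidorov \cite{GS}.

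\begin{lemma}\label{l22}
If $q<q_{KL}$, then every sequence in $\U_q'$ ends with $0^\f$, with $1^\f$, or with $(\tau_0\cdots\tau_{2^j-1})^\f$ for some $j\ge1$.
\end{lemma}

For $q<q_{KL}$ let $\ell=\ell(q)$ be the least power of two such that
\begin{equation}\label{e22}
\al_1\cdots\al_\ell<\tau_1\cdots\tau_\ell .
\end{equation}

\begin{lemma}\label{l23}
Let $q<q_{KL}$, and let $c\in\U_q'$ be periodic. Then $c=(c_1\cdots c_\ell)^\f$, and the reversed sequence $(c_\ell\cdots c_1)^\f$ also belongs to $\U_q'$.
\end{lemma}
\begin{proof}
This is clear if $c$ is constant. Otherwise $c$ is a shift of a unique expansion $t^\f$ with $t=\tau_0\cdots\tau_{2^j-1}$. Since $\tau_0=0$, Lemma \ref{l21} gives $\tau_1\cdots\tau_{2^j-1}\le\al_1\cdots\al_{2^j-1}$. By \eqref{e22} we get $2^j-1<\ell$, so $2^j$ divides $\ell$.

Since $\tau_{2^j-1-i}\equiv\tau_i+j\pmod2$, the reversal of $t$ is $t$ or $\overline t$. Moreover, $\overline t$ is obtained from $t$ by exchanging its two halves. Hence the reversed sequence is a shift of $c$.
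\end{proof}

Now let $q\in(1,2)$ be arbitrary, and let $\Gamma$ be a set of sequences. We call $n\ge1$ a \emph{branching position} of $c\in\Gamma$ if some element of $\Gamma$ first differs from $c$ at the $n$th digit. Unless another set is specified, we take $\Gamma=\Sigma((c)_q)$. In that case $n$ is a branching position precisely when $(\si^{n-1}c)_q\in S_q$. So $c$ is isolated in $\Sigma((c)_q)$ if and only if it ends with a unique expansion.

Parts (2) and (3) of the next lemma restate the branching arguments of Baker \cite{Baker} and Sidorov \cite{Sidorov09}.

\begin{lemma}\label{l24}
Suppose that $2\le|\Sigma(x)|\le\aleph_0$.
\begin{enumerate}
\item The isolated points of $\Sigma(x)$ are dense in $\Sigma(x)$.
\item If $\Sigma(x)$ is infinite, then the orbit of $x$ contains a point $y$ such that $\Sigma(y)$ has exactly one accumulation point.
\item If $\Sigma(x)$ is finite, then $(1a)_q=(0b)_q$ for some $a,b\in\U_q'$. In particular, $q\in\B_2$.
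\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Baire's theorem. In (2), the accumulation points of $\Sigma(x)$ form a nonempty countable compact set, which has an isolated point $c$. Take $y=(\si^nc)_q$ with $n$ large. In (3), let $n$ be the largest branching position of any $c\in\Sigma(x)$. For such a $c$, the number $(\si^{n-1}c)_q$ has exactly one expansion with each first digit.
\end{proof}

\section{Countably many expansions}\label{sec:count}

In this section we prove Theorem \ref{t12}. We begin with a known application of Jensen's formula (see \cite{BBBP}), and include the short proof.

\begin{lemma}\label{l31}
Let $f(z)=1+\sum_{i\ge1}e_iz^i$ with $e_i\in\{-1,0,1\}$. Then $f$ has at most one zero, counted with multiplicity, in the disc $|z|\le1/q_G$.
\end{lemma}
\begin{proof}
Suppose that $z_1,z_2$ are two such zeros, and put $r=\sqrt{2/3}$. By Jensen's formula and Parseval's identity,
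$$
\frac{r^2}{|z_1z_2|}\le\Big(\int_0^1|f(re^{2\pi it})|^2\,dt\Big)^{1/2}\le\frac1{\sqrt{1-r^2}}=\sqrt3 .
$$
Thus $|z_1z_2|\ge2/(3\sqrt3)>0.384$, whereas $q_G^{-2}<0.382$.
\end{proof}

For an eventually periodic sequence $a$, the series $\sum_{i\ge1}a_iz^i$ defines a rational function $R_a\in\Q(z)$ whose poles are roots of unity. If $q$ is algebraic and $y=(a)_q=R_a(1/q)$, then
\begin{equation}\label{e31}
y^{(\theta)}=R_a(1/\theta)\quad\text{for every conjugate $\theta$ of $q$}.
\end{equation}
When $|\theta|>1$ the right-hand side is the sum of the series $\sum a_i\theta^{-i}$.

\begin{lemma}\label{l32}
If $q\ge q_G$ and some number has two eventually periodic $q$-expansions, then $q$ is a Perron number.
\end{lemma}
\begin{proof}
Subtracting the two expansions gives a series $f$ as in Lemma \ref{l31}, with eventually periodic coefficients and $f(1/q)=0$. For a suitable $p\ge1$, the product $(1-z^p)f(z)$ is an integer polynomial with constant term $1$. So $q$ is an algebraic integer, and $f(1/\theta)=0$ for every conjugate $\theta$ with $|\theta|>1$. By Lemma \ref{l31}, the only conjugate with $|\theta|\ge q_G$ is $q$ itself.
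\end{proof}

The next proposition rules out conjugates on the unit circle. The idea is that evaluating $R_a$ at $q$ instead of $1/q$ reads the digits of $a$ backwards.

\begin{proposition}\label{p33}
Let $q\in(1,q_{KL})$ be algebraic, and suppose that $1/q$ is a conjugate of $q$. Then $q\notin\B_{\aleph_0}$.
\end{proposition}
\begin{proof}
By Lemma \ref{l23} there are only finitely many periodic sequences in $\U_q'$. Let $\delta>0$ be the least distance from their values to $S_q$. If $c$ is one of them and $d$ is any sequence with $d_1\ne c_1$, then
\begin{equation}\label{e32}
|(d)_q-(c)_q|\ge\delta .
\end{equation}

Suppose that $|\Sigma(x)|=\aleph_0$, and let $a$ be an isolated point of $\Sigma(x)$. By Lemmas \ref{l22} and \ref{l23} there is a two-sided sequence $(p_i)_{i\in\Z}$ of period $\ell$ such that $a_i=p_i$ for all large $i$. Moreover, $p_np_{n-1}p_{n-2}\cdots\in\U_q'$ for every $n$. Put $p=p_1p_2\cdots$.

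If $a\ne p$, let $N$ be the last index with $a_N\ne p_N$. Applying \eqref{e31} with $\theta=1/q$ gives
\begin{align*}
x^{(1/q)}-R_p(q)&=\sum_{i=1}^N(a_i-p_i)q^i\\
&=q^{N+1}\big((a_N\cdots a_1p_0p_{-1}\cdots)_q-(p_Np_{N-1}\cdots)_q\big).
\end{align*}
By \eqref{e32} the last expression has modulus at least $\delta q^{N+1}$. The left-hand side takes at most $2^\ell$ values as $a$ varies, so $N$ is bounded. Therefore $\Sigma(x)$ has only finitely many isolated points. This contradicts Lemma \ref{l24} (1).
\end{proof}

\begin{lemma}\label{l34}
Let $q\in(1,q_{KL})$ be an algebraic integer with no conjugate of modulus one. Then $F_q$ is finite and can be computed from $q$. If $|\Sigma(x)|\le\aleph_0$, then there exists $n_0$ such that
$$
(\si^nc)_q\in F_q\quad\text{for all $c\in\Sigma(x)$ and all $n\ge n_0$}.
$$
\end{lemma}
\begin{proof}
The conjugates embed $\Z[q]$ as a lattice in a Euclidean space, and \eqref{e11} confines $(q^\ell-1)y$ to an explicit bounded region. This proves the first statement.

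Since $\Sigma(x)$ has an isolated point, $x$ has an expansion which is eventually periodic with period $\ell$. Hence $q^n(q^\ell-1)x\in\Z[q]$ for all large $n$. Let $c\in\Sigma(x)$ and
$$
y=(\si^nc)_q=q^nx-\sum_{i=1}^nc_iq^{n-i}.
$$
Then $(q^\ell-1)y\in\Z[q]$ for the same $n$. If $|\theta|<1$, then
$$
|y^{(\theta)}|\le|\theta|^n|x^{(\theta)}|+\frac1{1-|\theta|},
$$
and the first term is at most $1$ for large $n$, independently of $c$.

Finally, $\Sigma(y)$ is also at most countable, so $y$ has an eventually periodic expansion. If $|\theta|>1$, then \eqref{e31} gives $|y^{(\theta)}|\le1/(|\theta|-1)$.
\end{proof}

We regard the orbit of $x$ as a directed graph. It has an edge labelled $s\in\{0,1\}$ from $y$ to $qy-s$ whenever $qy-s\in I_q$. The expansions of $x$ are the labels of the infinite paths starting at $x$.

Suppose that this graph is finite. If some vertex lies on two different simple cycles, then there is a continuum of paths. Otherwise every infinite path eventually runs around one cycle. In that case there are infinitely many paths exactly when some edge leaves a cycle.

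\begin{proof}[Proof of Theorem \ref{t12}]
We start with (2). If $q\in\B_m$, then $q\ge q_G$ by \cite{EJK}. By Lemmas \ref{l22} and \ref{l24} (1), some number has two eventually periodic expansions. So $q$ is a Perron number by Lemma \ref{l32}. If $q$ has a conjugate $\theta$ of modulus one, then $1/\theta$ is the complex conjugate of $\theta$. The minimal polynomial of $q$ is therefore reciprocal, and $1/q$ is a conjugate of $q$. The rest of (2) now follows from Proposition \ref{p33}.

In (1), sufficiency is clear. If $\Sigma(x)$ is finite, then all its elements are isolated and hence eventually periodic, so the orbit of $x$ is finite. If $|\Sigma(x)|=\aleph_0$, then the orbit is finite by (2) and Lemma \ref{l34}. By the remarks above, every expansion of $x$ is then eventually periodic.

In (3), sufficiency is again clear. Suppose that $|\Sigma(x)|=\aleph_0$, and take $n_0$ from Lemma \ref{l34}. One of the finitely many points $(\si^{n_0}c)_q$ with $c\in\Sigma(x)$ has $\aleph_0$ expansions, and its orbit is contained in $F_q$.
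\end{proof}

\section{Proof of Theorem \ref{t13}}\label{sec:alg}

By Theorem \ref{t12} (2) we may assume that $q\in(1,q_{KL})$ is an algebraic integer. All computations in $\Q(q)$ are carried out exactly.

First let $m=\aleph_0$. If $q$ has a conjugate of modulus one, the answer is negative. Otherwise we list $F_q$, find the points whose orbits stay in $F_q$, and inspect the cycles in these orbits. By Theorem \ref{t12} (3) this decides whether $q\in\B_{\aleph_0}$.

For the rest of this section $m$ is finite. The set $F_q$ does not suffice now, because all branching may take place before an orbit enters it. We will describe candidate sets of expansions by a finite automaton, and test lexicographically whether any expansion is missing.

Let $\gamma$ be a sequence. We say that a set $\Gamma$ of sequences is \emph{$\gamma$-complete} if, for every $c\in\Gamma$ and every $n$ which is not a branching position of $c$ in $\Gamma$,
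$$
\si^nc<\gamma\quad\text{if }c_n=0,\qquad\overline{\si^nc}<\gamma\quad\text{if }c_n=1 .
$$
For a singleton $\Gamma$, the next lemma is the criterion for unique expansions in Lemma \ref{l21}.

\begin{lemma}\label{l41}
A nonempty closed set $\Gamma\subseteq\Sigma(x)$ equals $\Sigma(x)$ if and only if it is $\al(q)$-complete.
\end{lemma}
\begin{proof}
Let $\Gamma=\Sigma(x)$, and suppose that $n$ is not a branching position of $c$. If $c_n=0$, then $(\si^nc)_q<1$ and \eqref{e21} applies. The case $c_n=1$ is symmetric.

Conversely, let $\Gamma$ be $\al(q)$-complete, and suppose that $d\in\Sigma(x)\setminus\Gamma$. Since $\Gamma$ is closed, there is a largest $n$ such that some element of $\Gamma$ begins with $d_1\cdots d_{n-1}$. By symmetry we may assume that $d_n=1$. Let $c$ be the largest element of $\Gamma$ with this prefix. Then $c_n=0$, and by maximality no $i\ge n$ with $c_i=0$ is a branching position of $c$ in $\Gamma$. By Lemma \ref{l21}, $\si^{n-1}c$ is the largest expansion of its value. But $\si^{n-1}d$ is a larger one.
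\end{proof}

Let $X_m$ be the set of sequences $c$ which satisfy
\begin{equation}\label{e41}
\begin{cases}
c_{n+1}\cdots c_{n+\ell}<\tau_1\cdots\tau_\ell&\text{if }c_n=0,\\
\overline{c_{n+1}\cdots c_{n+\ell}}<\tau_1\cdots\tau_\ell&\text{if }c_n=1
\end{cases}
\end{equation}
for all but at most $m-1$ indices $n$. This set is compact, and invariant under shift and reflection. An element of a set of $m$ sequences has at most $m-1$ branching positions in that set. So by \eqref{e22}, if $\gamma$ begins with $\al_1\cdots\al_\ell$, then
\begin{equation}\label{e42}
\text{every $\gamma$-complete set with $m$ elements is contained in $X_m$.}
\end{equation}

\begin{lemma}\label{l42}
Every sequence in $X_m$ is eventually periodic. If $\theta$ is a conjugate of $q$ with $|\theta|=1$, then one can compute a constant $C$ such that
$$
\Big|\sum_{i=1}^nc_i\theta^{-i}\Big|\le C\quad\text{for all $c\in X_m$ and $n\ge1$}.
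$$
\end{lemma}
\begin{proof}
Choose $p<q_{KL}$ so close to $q_{KL}$ that $(\tau_1\cdots\tau_\ell)_p<1$. By \eqref{e21} and Lemma \ref{l21} we have $X_1\subseteq\U_p'$. Every sequence in $X_m$ has a tail in $X_1$, so the first statement follows from Lemma \ref{l22}.

Consider the graph whose vertices are the words of length $\ell$. Each word $c_n\cdots c_{n+\ell}$ satisfying \eqref{e41} gives an edge, labelled $c_n$, from its prefix to its suffix. The infinite paths correspond to the elements of the countable set $X_1$, so no vertex lies on two different simple cycles. Hence every finite path consists of at most $2^\ell$ stretches along cycles and at most $2^\ell$ further edges.

Note that $\theta$ is not a root of unity. A stretch along a cycle of length $j\le2^\ell$ contributes at most $2j/|1-\theta^j|$ to the modulus of the sum, as we see by summing $j$ geometric progressions. Finally, a prefix of $c\in X_m$ splits into at most $m$ path labels and $m-1$ further digits.
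\end{proof}

For sequences $a$ and $b$ put $r_n(a,b):=\sum_{i=1}^n(a_i-b_i)q^{n-i}$. Thus
\begin{equation}\label{e43}
r_0=0,\qquad r_n=qr_{n-1}+a_n-b_n .
\end{equation}

\begin{lemma}\label{l43}
One can compute a finite set $\Delta\subset\Z[q]$, containing $0$, with the following property. If $|\Sigma(x)|=m$ and $a,b\in\Sigma(x)$, then $r_n(a,b)\in\Delta$ for all $n$.
\end{lemma}
\begin{proof}
It suffices to bound all conjugates of $r_n=r_n(a,b)$. By Lemma \ref{l41} and \eqref{e42} we have $a,b\in X_m$. If $|\theta|<1$, then $|r_n^{(\theta)}|\le1/(1-|\theta|)$. If $|\theta|=1$, then $|r_n^{(\theta)}|\le2C$ by Lemma \ref{l42}. If $|\theta|>1$, then \eqref{e31} gives $\sum_{i\ge1}(a_i-b_i)\theta^{-i}=0$, and hence $|r_n^{(\theta)}|\le1/(|\theta|-1)$.
\end{proof}

We use B\"uchi's theorem \cite{Buchi}: the monadic second-order theory of $(\mathbb N,<)$ is decidable. In other words, one can decide any sentence built with logical connectives and with quantifiers over indices and over binary sequences from the relations $i<j$ and $c_i=1$.

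\begin{proof}[Proof of Theorem \ref{t13} for finite $m$]
For a sequence $a$ let
$$
\Gamma(a):=\set{b:\ r_n(a,b)\in\Delta\ \text{ for all }n\ge0}.
$$
This is a closed subset of $\Sigma((a)_q)$ containing $a$. Let $P(\gamma)$ be the statement
\begin{center}
\emph{there exists $a$ such that $|\Gamma(a)|=m$ and $\Gamma(a)$ is $\gamma$-complete.}
\end{center}
By Lemmas \ref{l41} and \ref{l43}, we have $q\in\B_m$ if and only if $P(\al(q))$ holds.

For a fixed eventually periodic $\gamma$, the statement $P(\gamma)$ is a sentence of the above kind. Indeed, by \eqref{e43} the relation $b\in\Gamma(a)$ is checked by an automaton with state set $\Delta$. The relation $\si^nc<\gamma$ is checked by an automaton, started at index $n$, which keeps track of the finitely many tails of $\gamma$. A run of a finite automaton is encoded by finitely many binary sequences. Branching positions and the condition $|\Gamma(a)|=m$ are then expressed directly. So $P(\gamma)$ is decidable.

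Now compute the digits of $\al(q)$ one at a time, together with the exact remainders. If a remainder repeats, then $\al(q)$ is a known eventually periodic sequence, and we decide $P(\al(q))$. Meanwhile, at step $n$ we decide $P(\gamma_n^-)$ and $P(\gamma_n^+)$, where
$$
\gamma_n^-:=\al_1\cdots\al_n0^\f,\qquad\gamma_n^+:=\al_1\cdots\al_n1^\f .
$$
Since $P(\gamma_n^-)\Rightarrow P(\al(q))\Rightarrow P(\gamma_n^+)$, we can stop as soon as the two answers agree.

It remains to show that they eventually agree if $\al(q)$ is not eventually periodic. In this case $\al(q)\notin X_m$ by Lemma \ref{l42}. By compactness there is $n\ge\ell$ such that no element of $X_m$ begins with $\al_1\cdots\al_n$. An element of $X_m$ which is smaller than $\gamma_n^+$ is then smaller than $\gamma_n^-$. By \eqref{e42} and the invariance of $X_m$, it follows that $P(\gamma_n^+)$ implies $P(\gamma_n^-)$.
\end{proof}

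\section{Proofs of Theorems \ref{t14} and \ref{t16}}\label{sec:acc}

We first show that one identity between two finite words can produce all cardinalities. Chains of this kind were used in base $q_f$ by Baker and Sidorov \cite{BS}.

\begin{lemma}\label{l51}
Let $v$ be a word such that $v0s$ and $v1s'$ belong to $\U_q'$ for some sequences $s,s'$. Then the interval $J=[(0s)_q,(1s')_q]$ contains $S_q$, and
$$
\Sigma\big((v)_q+q^{-|v|}y\big)=\set{vd:\ d\in\Sigma(y)}\quad\text{for all }y\in J .
$$
\end{lemma}
\begin{proof}
The first statement holds because $0s$ and $1s'$ are unique expansions. Let $e$ be a nonempty suffix of $v$. The numbers $(e0s)_q$ and $(e1s')_q$ lie outside $S_q$, on the side prescribed by the first digit of $e$. So does $(e)_q+q^{-|e|}y$, which lies between them. Hence each digit of $v$ is forced.
\end{proof}

\begin{lemma}\label{l52}
Let $w=0v$, $p=1p'$ and $c$ be words with
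$$
|c|=|w|\quad\text{and}\quad(pc)_q=(wp)_q .
$$
Suppose that, for some sequences $s$ and $t$, the set $\U_q'$ contains
\begin{equation}\label{e51}
v0s,\qquad vpt,\qquad p'c^\f,\qquad p'c^jt\quad(j\ge1).
\end{equation}
Then $q\in\B_\f$, and $q$ is a Perron number.
\end{lemma}
\begin{proof}
Put $x_j=(pc^jt)_q$. The number $x_0$ has a unique expansion. For $j\ge1$ we also have $x_j=(wpc^{j-1}t)_q$, so $x_j\in S_q$. Thus all $x_j$ lie in $[(0s)_q,(pt)_q]$.

Let $j\ge1$. The only expansion of $x_j$ beginning with $1$ is $pc^jt$. By Lemma \ref{l51}, those beginning with $0$ are the sequences $wd$ with $d\in\Sigma(x_{j-1})$. Hence $|\Sigma(x_j)|=j+1$.

The same argument applies to $x_\f=(pc^\f)_q=(wpc^\f)_q$, and gives
$$
\Sigma(x_\f)=\set{w^ipc^\f:\ i\ge0}\cup\set{w^\f}.
$$
So $q\in\B_\f$, and Lemma \ref{l32} shows that $q$ is a Perron number.
\end{proof}

Recall that $\V$ is the set of bases $q$ for which $d=\al(q)$ satisfies
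\begin{equation}\label{e52}
\overline d\le\si^nd\le d\quad\text{for all }n\ge0 .
\end{equation}
The first two parts of the next lemma come from \cite{DK,KL07} (see also \cite[Section 2]{KK}), and the third is proved in \cite{KK}.

\begin{lemma}\label{l53}\mbox{}
\begin{enumerate}
\item The set $\V$ is closed. A dense subset of $\V\setminus\{q_G\}$ consists of bases with $\al(q)=(u^+\overline{u^+})^\f$, where $u$ is a word ending with $0$ such that $u^\f$ satisfies \eqref{e52}. For $q_f$ we have $u=10$.
\item If $q\notin\V$, then $\U_q'$ is compact, and $\U_p'=\U_q'$ for all $p$ near $q$.
\item $\V\setminus\{q_G\}\subseteq\B_2$.
\end{enumerate}
\end{lemma}

Komornik and Kong \cite{KK} reach $\B_2$ near $\V$ by modifying far-off digits in a pair of expansions. We make such a modification in a way that produces the overlap required by Lemma \ref{l52}.

\begin{lemma}\label{l54}
Let $q_0$ and $u$ be as in Lemma \ref{l53} (1). Then there are Perron numbers in $\B_\f$ which are larger than $q_0$ and converge to $q_0$.
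\end{lemma}
\begin{proof}
Write $u=u_1\cdots u_h$ and $t=\al(q_0)$. Then $u_1=1$ and $u_h=0$. For $n\ge0$ put
$$
p=1\overline{u^+},\qquad c=u^{n+3},\qquad v=1^{2h}u^nu_1\cdots u_{h-1},\qquad w=0v,\qquad s=u^\f .
$$
Then $|c|=|w|$ and $wp=0\,1^{2h}u^nu^+\overline{u^+}$. Subtracting block by block, we obtain
\begin{equation}\label{e53}
q\big((pc)_q-(wp)_q\big)=1-(u^+\overline u)_q-q^{-(n+3)h}\big(1-(u)_q+(\overline{u^+})_q\big).
\end{equation}
From $t=u^+\overline{u^+}t$ and $(t)_{q_0}=1$ we get $(u^+\overline u)_{q_0}=1$. Also $(u)_{q_0}<1$. So \eqref{e53} is negative at $q_0$, while at any fixed $q>q_0$ it is positive for large $n$. Hence, for large $n$, it has zeros $q^{(n)}>q_0$ with $q^{(n)}\to q_0$.

By Lemma \ref{l52} it remains to check that the sequences \eqref{e51} belong to $\U_q'$ for every $q>q_0$. They are
$$
1^{2h}u^\f,\qquad1^{2h}u^nt,\qquad\overline{u^+}u^\f,\qquad\overline{u^+}u^{(n+3)j}t\quad(j\ge1).
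$$
We use Lemma \ref{l21} and the inequality $t<\al(q)$. Each digit of the prefix $1^{2h}$ is followed by a $1$, so it causes no violation. It therefore suffices to show that all other proper tails lie between $\overline t$ and $t$. For tails of $t$ this is \eqref{e52}.

For $0\le i<h$ put $e=u_{i+1}\cdots u_h$. Applying \eqref{e52} to $t$ and to $u^\f$ gives
\begin{equation}\label{e54}
e<e^+\le t_1\cdots t_{h-i},\qquad eu_1\cdots u_i\ge\overline u>\overline{u^+}.
\end{equation}
A tail which starts in a block $u$ begins with $eu_1\cdots u_i$ for some $i$. By \eqref{e54} it lies between $\overline t$ and $t$.

A proper tail which starts in the initial block $\overline{u^+}$ begins with $\overline{e^+}u$ for some $i\ge1$. It is smaller than $\si^{h+i}t=\overline{e^+}u^+\cdots$, hence smaller than $t$. Moreover,
$$
\overline{e^+}\ge\overline{u_1\cdots u_{h-i}},\qquad
u_1\cdots u_i\ge\overline{u_{h-i+1}\cdots u_h},
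$$
by \eqref{e54} and by \eqref{e52} for $u^\f$, respectively. Thus $\overline{e^+}u_1\cdots u_i\ge\overline u>\overline{u^+}$, and the tail is larger than $\overline t$.
\end{proof}

Next we record a consequence of Lemma \ref{l31}.

\begin{lemma}\label{l55}
Suppose that $(1a)_q=(0b)_q$ with $q\in(q_G,2)$. Then no other base in $(q_G,2)$ satisfies this equation. If $a^{(j)}\to a$ and $b^{(j)}\to b$, then for large $j$ there are bases $p_j\to q$ with $(1a^{(j)})_{p_j}=(0b^{(j)})_{p_j}$.
\end{lemma}
\begin{proof}
By Lemma \ref{l31}, the function $p\mapsto(1a)_p-(0b)_p$ has only the zero $q$ in $(q_G,2)$, and this zero is simple. So the function changes sign at $q$. The perturbed functions converge to it uniformly near $q$.
\end{proof}

\begin{lemma}\label{l56}
The Perron numbers in $\B_\f$ are dense in $[q_T,2)$.
\end{lemma}
\begin{proof}
Let $\varphi_k$ be the base with $(1^k)_{\varphi_k}=1$. Then $\varphi_3=q_T$, $\varphi_k\nearrow2$, and $\al(\varphi_k)=(1^{k-1}0)^\f$. By Lemma \ref{l21}, in every base larger than $\varphi_k$,
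\begin{equation}\label{e55}
\text{a sequence avoiding $01^k$ and $10^k$ is a unique expansion.}
\end{equation}
Fix $k\ge3$ and $q\in(\varphi_k,\varphi_{k+1})$, and put $L=1/(q-1)$. Call a word or sequence \emph{admissible} if it avoids $0111$ and $1000$.

\emph{Step 1. There are admissible sequences $a,b$ with $(1a)_q=(0b)_q$.} This is Sidorov's thickness argument \cite{Sidorov09}. Let $E$ be the set of values of admissible sequences. A sequence without $111$ has value at most $((110)^\f)_q$, and symmetrically for $000$. So $E$ is a Cantor set with convex hull $[0,L]$, whose gaps are the intervals
$$
\big((e(011)^\f)_q,\ (e(100)^\f)_q\big),\quad\text{with $e0$ and $e1$ admissible.}
$$
Such a gap has length $q^{-|e|}(q^2-q-1)/(q^3-1)$. The adjacent piece of $E$ with prefix $e0$ contains $(e(010)^\f)_q$. So it has diameter at least $q^{-|e|}/(q^3-1)$, and all its gaps are shorter than the given one. The same holds on the right. Hence $E$ has thickness at least $1/(q^2-q-1)>1$.

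Newhouse's gap lemma \cite{Newhouse} states that two Cantor sets intersect if the product of their thicknesses exceeds $1$ and neither lies in a complementary interval of the other. Since $1<L$, it applies to $E$ and $E+1$. This gives $a$ and $b$.

\emph{Step 2. We may assume that $a$ begins with $0^j1$, where $3\le j\le k+1$.} We have $(a)_q+(\overline b)_q=L-1$. Replacing $(a,b)$ by $(\overline b,\overline a)$ if necessary, and using $q<\varphi_{k+1}$, we get
$$
(a)_q\ge\frac{L-1}2>\frac{q^{-k-1}L}2 .
$$
So $a$ begins with $0^j1$ for some $j\ge0$. Since $1a$ is not a unique expansion, it is not admissible by \eqref{e55}. Thus $j\ge3$. On the other hand,
$$
(a)_q\le q^{-j}((110)^\f)_q=q^{1-j}L\,\frac{q+1}{q^2+q+1}<\frac{q^{1-j}L}2 ,
$$
which gives $j\le k+1$.

\emph{Step 3. Closing up.} An admissible word can be extended by any prescribed number $\ge3$ of digits to an admissible word ending with $01$. Indeed, append $1(01)^i$ or $11(01)^i$ after a $0$, and $(01)^i$ or $0(01)^i$ after a $1$, with $i\ge1$. For $n>j$ extend $a_1\cdots a_n$ in this way to a word $00c$ of length $n+6$, and $b_1\cdots b_n$ to a word $v$ of length $n+3$. Put
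$$
p=100,\qquad w=0v,\qquad s=t=(10)^\f .
$$
Then $|c|=|w|$. By Lemma \ref{l55}, for large $n$ the words $pc$ and $wp$ have equal values in a base $q^{(n)}>\varphi_k$, and $q^{(n)}\to q$.

The word $c$ begins with $0^{j-2}1$, where $1\le j-2\le k-1$. Both $c$ and $v$ are admissible and end with $01$. Hence all the sequences \eqref{e51} avoid $01^k$ and $10^k$. By \eqref{e55} and Lemma \ref{l52}, $q^{(n)}$ is a Perron number in $\B_\f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t14}]
The first statement follows from Lemmas \ref{l53} (1), \ref{l54} and \ref{l56}. For $u=10$, the right-hand side of \eqref{e53} vanishes exactly when $q^{2n+3}(q^4-q^3-q^2-1)=q-1$. For every $n\ge0$ it is negative at $q_f$ and positive at $2$, and its zero in between is unique by Lemma \ref{l55}. The proof of Lemma \ref{l54} shows that these zeros belong to $\B_\f$ and converge to $q_f$.
\end{proof}

The first half of the next proof extends the construction by which Sidorov \cite{Sidorov09} approximated $q_2$ from $\B_{\aleph_0}$.

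\begin{proof}[Proof of Theorem \ref{t16}]
Let $q\in\B_2^{(1)}$. If $q\in\V$, then $q\in\overline{\B_{\aleph_0}}$ by Theorem \ref{t14}. Suppose that $q\notin\V$. By Lemmas \ref{l24} (3) and \ref{l53} (2), there are bases $p_j\to q$ with $p_j\ne q$, and sequences $a^{(j)},b^{(j)}\in\U_q'$, such that $(1a^{(j)})_{p_j}=(0b^{(j)})_{p_j}$. We may assume that $a^{(j)}\to a$ and $b^{(j)}\to b$ in $\U_q'$. Then $(1a)_q=(0b)_q$, and $(a^{(j)},b^{(j)})\ne(a,b)$ by Lemma \ref{l55}. Passing to a subsequence and reflecting if necessary, we may assume that $b^{(j)}\ne b$ for all $j$.

Let $v_j$ be the longest common prefix of $b^{(j)}$ and $b$, and put $w_j=0v_j$. Then $w_j^\f\to0b$. By Lemma \ref{l55} there are bases $p_j'\to q$ in which $1a$ and $w_j^\f$ have the same value $x_j$. This value lies in the switch region. For large $j$ we have $\U_{p_j'}'=\U_q'$, so Lemma \ref{l51} applies to $v_j$ in base $p_j'$. It gives
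$$
\Sigma(x_j)=\set{w_j^i1a:\ i\ge0}\cup\set{w_j^\f}.
$$
Thus $p_j'\in\B_{\aleph_0}$, which proves the first inclusion.

For the second, let $p_j\in\B_{\aleph_0}$ converge to $q\notin\B_2$. Since $q_G\in\B_{\aleph_0}$, we may assume that $q\ne q_G$. Then $q\notin\V$ by Lemma \ref{l53} (3). As $\B_2$ is closed, we may also assume that $p_j\notin\B_2$ and $\U_{p_j}'=\U_q'$ for all $j$.

By Lemma \ref{l24} (2), there is a sequence $c^{(j)}$ which is the only accumulation point of the set of $p_j$-expansions of its value. After a shift, $1$ is one of its branching positions. Only finitely many expansions leave $c^{(j)}$ at a given branching position. Since $p_j\notin\B_2$, Lemma \ref{l24} (3) shows that exactly one does.

Pass to a subsequence with $c^{(j)}\to c$. Then $x=(c)_q\in S_q$. Let $n$ be a branching position of $c$ in base $q$. We claim that exactly one expansion of $x$ leaves $c$ at $n$. By symmetry let $c_n=0$, and put $y=(\si^{n-1}c)_q\in S_q$.

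If $n$ is a branching position of $c^{(j)}$ for infinitely many $j$, then the compactness of $\U_q'$ gives $y=(1s)_q$ with $s\in\U_q'$. Otherwise $(\si^{n-1}c^{(j)})_{p_j}<1/p_j$ for all large $j$, and so $y=1/q=(10^\f)_q$. In both cases the claim follows.

Hence $2\le|\Sigma(x)|\le\aleph_0$. Since $q\notin\B_2$, Lemma \ref{l24} (3) shows that $\Sigma(x)$ is infinite. Therefore $q\in\B_{\aleph_0}$.
\end{proof}

\end{document}
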